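\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eref#1{(\ref{#1})}
\def\Proof{\noindent{\bf Proof. }}

\begin{document}

\title{Polynomially many empty triangles share an edge in sets of dimension above one, but not in abstract order types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite planar set $X$ in general position, let $\deg X$ be the largest number of empty triangles of $X$ sharing an edge. B\'ar\'any conjectured that $\deg X$ tends to infinity with $|X|$. We prove a polynomial lower bound for all sets of dimension greater than one: if $X$ meets $k^{1+\eta}$ cells of a $k\times k$ grid and $k$ is large, then $\deg X\ge k^{\eta^2/400}$. This covers every $n$-point set in which the ratio of the largest to the smallest distance is at most $n^{1-\eta}$, and all its supersets. In the other direction we construct abstract order types on $n$ elements of degree $O(\ln^{22}n)$. The smallest previously known degree was of order $\sqrt n$.
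\end{abstract}

\section{Introduction}

Throughout, $X\subset\R^2$ is finite and in general position, that is, no line contains three of its points. Three points of $X$ span an {\sl empty triangle} if their convex hull contains no fourth point of $X$. We write $\deg(x,y)$ for the number of empty triangles having $x$ and $y$ among their vertices, and
\[
\deg X=\max\{\deg(x,y): x,y\in X,\ x\ne y\}.
\]
There are $n$-point sets with only $O(n^2)$ empty triangles, so the average degree can be bounded. B\'ar\'any proposed that the maximum cannot (see \cite{er,bk,bmp}).

\medskip
{\bf Conjecture 1.} The minimum of $\deg X$ over $n$-point sets tends to infinity with $n$.
\medskip

The published bounds are far apart. B\'ar\'any and K\'arolyi \cite{bk} proved $\deg X\ge10$ for large $n$, while the perturbed lattices of B\'ar\'any and Valtr \cite{bv} have degree $(4+o(1))\sqrt n$. For $n$ uniform random points in a convex body, B\'ar\'any, Marckert and Reitzner \cite{bmr} showed that the expected degree is at least $cn/\ln n$. Temesvari \cite{te} treated higher moments and dimensions, and Reitzner and Temesvari \cite{rt} removed the logarithm. These proofs use the independence of the points in an essential way.

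We are concerned with the rate of growth in Conjecture 1: is it a power of $n$? Our first result says that it is, as soon as the set is more than one-dimensional at some scale.

\begin{theorem}\label{th:real}
Let $0<\eta\le1$ and $k\ge k_0(\eta)$, and partition the unit square into $k^2$ equal square cells. If $X$ has points in at least $k^{1+\eta}$ cells, then
\[
\deg X\ge k^{\eta^2/400}.
\]
\end{theorem}

Nothing else is assumed about $X$, and since the degree is affine invariant, the hypothesis may be checked in any affine image. The {\sl spread} of a finite set is its largest distance divided by its smallest. The spread of $n$ points is at least of order $\sqrt n$, and sets of spread $O(\sqrt n)$ are the {\sl dense} sets of Valtr \cite{va}.

\begin{corollary}\label{co:spread}
Let $0<\eta<1/2$ and $n\ge n_0(\eta)$. If $X$ has an $n$-point subset of spread at most $n^{1-\eta}$, then $\deg X\ge n^{\eta^2/800}$.
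\end{corollary}

Indeed, scale the subset to diameter one, place it in the unit square, and take $k=\lceil 2n^{1-\eta}\rceil$. Its points lie in different cells, and $n\ge k^{1+\eta}$ when $n$ is large.

The sets of \cite{bv} are dense. Hence the minimum degree among $n$-point sets of spread at most $n^{1-\eta}$ lies between two positive powers of $n$. We have found no unbounded lower bound in the literature even for dense sets. Note also that the degree cannot be made small by adding points. This is in contrast with large empty convex polygons, which can always be destroyed in that way \cite{cl}.

\smallskip
The degree depends only on the order type of $X$, and results on empty polygons often hold for abstract order types as well. The theorem that every $30$ points contain an empty hexagon \cite{hs} is an example. It is therefore natural to look for a combinatorial proof of a polynomial bound for all sets. Our second result shows that there is none.

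To state it we dualize. Attach to the point $(u,v)$ the function $t\mapsto v+ut$. A point lies in a triangle exactly when its function lies, for every $t$, between the minimum and the maximum of the functions of the three vertices. A {\sl simple arrangement of pseudolines} is a sequence of continuous functions $f_1,\dots,f_n:\R\to\R$ with two properties: for $x<y$ the function $f_y-f_x$ has exactly one zero, where it passes from negative to positive, and no three graphs have a common point. These arrangements represent the abstract order types \cite{fw}. Three pseudolines form an {\sl empty triangle} if no fourth one lies everywhere between their minimum and their maximum, and the degree is defined as before.

\begin{theorem}\label{th:pseudo}
For every $n\ge3$ there is a simple arrangement of $n$ pseudolines in which every pair belongs to at most $C(\ln n)^{22}$ empty triangles. Here $C$ is an absolute constant.
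\end{theorem}

So for abstract order types the upper bound drops from $\sqrt n$ to a power of $\ln n$. Moreover, our pseudolines are uniformly within $O(\ln^{-3}n)$ of the lines $t\mapsto a_x+xt$, $1\le x\le n$, where the $a_x$ are independent and uniform modulo one. They are a small deformation of the dual of a random point set, whose own degree is polynomial by Theorem~\ref{th:real}.

\smallskip
As in \cite{bmr}, the edge found in Theorem~\ref{th:real} is very short. The new ingredient is the following local argument. Measure directions by the logarithm of the angle they make with the edge. A point that is nearly in line with the edge, and $t$ edge lengths away, hides an interval of directions of length about $1/t$. If the edge is locally almost shortest, $N$ such points hide a total length of only about $\ln N$. It is then enough to find a place from which distant points are seen in a dense interval of directions. For this we combine Kaufman's energy estimate for projections \cite{ka} with a comparison of wide and narrow strips. The latter idea is from Roth's work on the Heilbronn problem \cite{ro}; see also \cite{cpz}.

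For Theorem~\ref{th:pseudo} we let nearly parallel lines repel each other, and then average them in $t$, repeating this at finer and finer scales. The pseudoline property survives because averaging preserves a single sign change, a simple instance of Schoenberg's variation diminishing principle \cite{sch}.

\smallskip
We have not optimized the exponents. More importantly, we do not prove Conjecture 1 for all point sets: Theorem~\ref{th:real} says nothing about sets that are at most one-dimensional in every affine image. We expect the following, although by Theorem~\ref{th:pseudo} a proof would have to use the straightness of lines.

\medskip
{\bf Conjecture 2.} There is $c>0$ such that $\deg X\ge|X|^c$ whenever $|X|$ is large.

\section{Proof of Theorem \ref{th:real}}

The local argument is contained in the next lemma.

\begin{lemma}\label{lem:local}
Let $N$ be larger than a suitable absolute constant. Suppose that $X$ has two points within distance $N^{-9}$ of the origin. Suppose also that for every $\sigma\in[-N^5,N^5]$ it has a point $(u,v)$ with $u\ge1$ and $|v-\sigma u|\le N^{-8}$. Then $\deg X>N$.
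\end{lemma}

We will find an affine image of $X$ to which the lemma applies. In this section $k$ is large in terms of $\eta$, and the constants in $O(\cdot)$ and $\ll$ may depend on $\eta$. Put
\[
s=1+\eta/2,\qquad \delta=9k^{-\eta/2},\qquad N=k^{\eta^2/400},\qquad R=1/\lceil k^{\eta/6}\rceil,\qquad \rho=RN^{-14}.
\]
Then $1<s\le3/2$ and $\delta\le\rho\le R$. Assume, for a contradiction, that $\deg X\le N$.

We first normalize. Let $Y\subset X$ consist of one point from each occupied cell. Among the closed axis-parallel squares $Q$ of side $r\in[1/k,1]$, choose one maximizing $|Y\cap Q|/r^s$. The maximum is at least $k^{1+\eta}$, and $Q$ meets at most $9(rk)^2$ cells. Hence
\[
9(rk)^2\ge k^{1+\eta}r^s=k^{\eta/2}(rk)^s\ge k^{\eta/2}\,rk,
\]
so $rk\ge1/\delta$. Translate and rescale $X$ so that $Q=[0,1]^2$, and let $\mu$ be the uniform probability measure on $Y\cap Q$. By the choice of $Q$,
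\begin{equation}\label{eq:frost}
\mu(S)\le t^s\quad\mbox{for every axis-parallel square $S$ of side $t\ge\delta$.}
\end{equation}
In particular, every point has mass at most $\delta$.

Cut $Q$ into $100\times100$ equal squares and take the heaviest one. By \eref{eq:frost}, the block of $21\times21$ squares centred at it has mass at most $0.21$. Some square outside this block therefore has mass at least $0.79\cdot10^{-4}$. After applying a symmetry of $Q$, we obtain $P,W\subset Y\cap Q$ with $\mu(P),\mu(W)\gg1$ such that every point of $W$ is at least $1/10$ to the right of every point of $P$. All lines joining $P$ to $W$ have slope in $[-10,10]$.

For $z=(u_z,v_z)$ put $a_z(\sigma)=v_z-\sigma u_z$, the intercept of the line of slope $\sigma$ through $z$. Let $\varphi_r$ be the uniform probability density on $[-r,r]$, and set
\[
F(\sigma,a)=\sum_{x\in P}\mu(x)\,\varphi_\rho(a-a_x(\sigma)),\qquad
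G(\sigma,a)=\sum_{w\in W}\mu(w)\,(\varphi_{2R}-\varphi_\rho)(a-a_w(\sigma)).
\]
Thus $G$ compares the density of $W$ in a wide and in a narrow strip around the same line. All double integrals below are over $\sigma\in[-10,10]$ and $a\in\R$.

\begin{lemma}\label{lem:l2}
We have $\iint F^2\ll1$ and $\iint G^2\ll R^{s-1}$.
\end{lemma}

We postpone both proofs and deduce the theorem. Partition $[-10,10]$ into intervals $J$ of length $R$, and let $\sigma_J$ be the midpoint of $J$. For $x\in P$, call $(x,J)$ {\sl good} if there is $y\in X\setminus\{x\}$ with
\[
|u_y-u_x|\le N^{-10},\qquad |a_y(\sigma_J)-a_x(\sigma_J)|\le RN^{-15}.
\]
For fixed $J$, the square $Q$ is covered by $O(N^{25}/R)$ parallelograms of these dimensions. Each contains at most one $x$ for which $(x,J)$ is not good. Therefore
\begin{equation}\label{eq:lonely}
\sum_{(x,J)\ \rm not\ good}\mu(x)\ll N^{25}\delta/R^2\ll k^{\eta^2/16-\eta/6}=o(1).
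\end{equation}

We claim that for every good $(x,J)$ there is $\sigma_0\in J$ such that
\begin{equation}\label{eq:hole}
|a_w(\sigma_0)-a_x(\sigma_0)|>4\rho\quad\mbox{for all }w\in W.
\end{equation}
Suppose not. Put $\kappa=20N^5/R$ and apply to $X$ the affine map
\[
z\mapsto(u'_z,v'_z)=\big(10(u_z-u_x),\ \kappa(a_z(\sigma_J)-a_x(\sigma_J))\big).
\]
It sends $x$ to the origin, $y$ to within $23N^{-10}\le N^{-9}$ of the origin, and $W$ into the half-plane $u'\ge1$. As $\sigma$ runs through $J$, the number $\sigma'=\kappa(\sigma-\sigma_J)/10$ runs through $[-N^5,N^5]$, and
\[
v'_w-\sigma'u'_w=\kappa\,(a_w(\sigma)-a_x(\sigma)).
\]
For each $\sigma$ some $w\in W$ makes this at most $4\kappa\rho=80N^{-9}\le N^{-8}$ in absolute value. Lemma~\ref{lem:local} then gives $\deg X>N$, contrary to our assumption. This proves the claim.

Fix a good pair $(x,J)$, and an interval $J'\subset J$ of length $\rho$ that contains $\sigma_0$. Let $W(x,J)$ be the set of $w\in W$ for which the slope of the line $xw$ is in $J$. Take $\sigma\in J'$ and $|a-a_x(\sigma)|\le\rho$. The function $a_w-a_x$ is $1$-Lipschitz, so \eref{eq:hole} gives $|a-a_w(\sigma)|>2\rho$ for every $w\in W$. On the other hand, $|a-a_w(\sigma)|\le R+\rho\le2R$ for $w\in W(x,J)$. Thus $G(\sigma,a)\ge\mu(W(x,J))/(4R)$. Summing over the good pairs and using \eref{eq:lonely},
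\[
\iint F|G|\ \ge\ \frac{\rho}{4R}\sum_{(x,J)\ \rm good}\mu(x)\,\mu(W(x,J))\ \ge\ \frac{\rho}{4R}\big(\mu(P)\mu(W)-o(1)\big)\ \gg\ N^{-14}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:l2}, it follows that
\[
k^{-7\eta^2/100}=N^{-28}\ll R^{\eta/2}\le k^{-\eta^2/12}.
\]
This is false for large $k$, and Theorem~\ref{th:real} follows. \hfill$\Box$

\medskip
We turn to the two lemmas.

\smallskip
\noindent{\bf Proof of Lemma \ref{lem:local}.} Assume $\deg X\le N$. Start with the given pair of points. If the current pair has length $\ell$, and two points of $X$ within distance $2N\ell$ of it are less than $0.9\ell$ apart, pass to these two points. The process stops because $X$ is finite. The lengths start from at most $2N^{-9}$ and decrease geometrically, so the final pair $\{x,y\}$ lies within $41N^{-8}$ of the origin. Writing $\ell=\|x-y\|$, we have:
\begin{equation}\label{eq:sep}
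\mbox{the points of $X$ within $2N\ell$ of $x$ are at least $0.9\ell$ apart.}
\end{equation}

The hypotheses are invariant under reflection in the horizontal axis. So, exchanging $x$ and $y$ if necessary, we may assume that $y-x$ has argument $\alpha\in[0,\pi/2]$. For the integers $0\le i\le\frac32N\ln N$ put
\[
\theta_i=N^{-5}e^{2i/N}\in[N^{-5},N^{-2}].
\]
Since $|\tan(\alpha-\theta_i)|\le N^5$, the hypothesis supplies $w_i\in X$ such that $\|w_i-x\|\ge1/2$ and $w_i-x$ has argument $\alpha-\theta_i+O(N^{-8})$.

Apply the similarity that takes $x$ to $(0,0)$, $y$ to $(1,0)$, and the $w_i$ into the upper half-plane. Each $w_i$ is now to the right of $y$, and the line $xw_i$ has slope $\sigma_i=\theta_i(1+O(N^{-3}))$. Hence $\sigma_i\le2N^{-2}$, and the numbers $\ln\sigma_i$ are at least $1/N$ apart.

Let $z_i$ be a lowest point of $X\setminus\{x,y\}$ in the closed triangle $xyw_i$. The triangle $xyz_i$ is empty, so there are at most $N$ distinct points among the $z_i$. Let $z=(t,h)$ be one of them; then $t,h>0$. If $z=z_i$, then $h\le\sigma_it$. If moreover $t>1$, then $h\ge\sigma_i(t-1)$, because $z$ is on or above the line $yw_i$, whose slope exceeds $\sigma_i$. So when $t>1$, the number of indices $i$ with $z_i=z$ is at most
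\begin{equation}\label{eq:serve}
1+N\ln\frac t{t-1}\le1+\frac N{t-1}.
\end{equation}

For $t>N$ this is at most $3$. The points $z$ with $t\le N$ have $h\le2/N$. By \eref{eq:sep}, their first coordinates, together with $0$ and $1$, are at least $0.8$ apart. All these points therefore have $t>1$, and the $j$th from the left has $t-1\ge0.8j$. Summing \eref{eq:serve} over all $z$ gives
\[
\tfrac32N\ln N\le3N+\tfrac54N\sum_{j\le N}\frac1j\le3N+\tfrac54N(1+\ln N),
\]
which fails for large $N$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lem:l2}.} Let $\psi$ be $\varphi_\rho$ in the case of $F$, and $\varphi_{2R}-\varphi_\rho$ in the case of $G$. Put $\Psi=\psi*\psi$. For $r\ge r'$, the function $\varphi_r*\varphi_{r'}$ has integral one, is at most $1/(2r)$, and vanishes outside $[-2r,2r]$. Hence
\[
\int|\Psi|\le4,\qquad|\Psi(\tau)|\ll\frac1{\max(|\tau|,\rho)},\qquad\Psi(\tau)=0\ \mbox{ for }|\tau|>4R.
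\]
Choose a $1$-Lipschitz function $\omega:\R\to[0,1]$ that equals $1$ on $[-10,10]$ and vanishes outside $[-11,11]$. Insert the weight $\omega(\sigma)$, extend the integration to all $\sigma$, and expand the square. The integral in question is then at most
\[
\sum_{z,z'\in Y\cap Q}\mu(z)\mu(z')\,|I(z-z')|,\qquad\mbox{where}\quad I(u,v)=\int\omega(\sigma)\Psi(v-\sigma u)\,d\sigma .
\]
Write $r=\|(u,v)\|$. If $|u|<r/30$, then $|v-\sigma u|\ge r/2$ on the support of $\omega$. If $|u|\ge r/30$, then $|I|\le4/|u|$, and always $|I|\ll1/\rho$. In both cases
\begin{equation}\label{eq:I1}
|I(u,v)|\ll1/\max(r,\rho).
\end{equation}
By \eref{eq:frost}, for $t\ge\rho$ the pairs $(z,z')$ at distance at most $t$ have total mass $O(t^s)$. A dyadic summation, using $s>1$, shows that for $t_0\ge\rho$ the pairs at distance at most $t_0$ contribute $O(t_0^{s-1})$. Taking $t_0=2$ gives the bound for $F$.

In the case of $G$, the pairs at distance at most $8R$ contribute $O(R^{s-1})$. Let $r>8R$. If $|u|<r/30$, then $I=0$. Otherwise, since $\int\Psi=0$,
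\[
|I(u,v)|=\frac1{|u|}\left|\int\Big(\omega\Big(\frac{v-\tau}u\Big)-\omega\Big(\frac vu\Big)\Big)\Psi(\tau)\,d\tau\right|\ll\frac R{r^2}.
\]
Another dyadic summation, now using $s<2$, shows that these pairs also contribute $O(R^{s-1})$. \hfill$\Box$

\section{Proof of Theorem \ref{th:pseudo}}

We may assume that $n$ is large. Implied constants are now absolute. Put
\[
m=\lceil100\ln n\rceil,\qquad\Lambda=24m^3,\qquad d_j=\Lambda^j,\qquad T_j=4m/d_j^2,
\]
and let $K$ be the largest integer with $d_K\le n$. We think of $t$ as time.

We build an infinite periodic family of curves and cut a finite piece out of it at the end. A {\sl wire} is a pair $p=(x,l)\in\{1,\dots,n\}\times\Z$, and $x=x(p)$ is its {\sl slope}. At stage $0$ it is drawn as the line
\[
f^0_p(t)=xt+\xi^0_x+l,
\]
where the $\xi^0_x$ are independent and uniform in $[0,1)$.

Let $B(u)=\max(1-|u|,0)$ and $S(u)={\rm sgn}(u)B(u)$, with $S(0)=0$. To pass from stage $j-1$ to stage $j\le K$, write $d=d_j$, $T=T_j$ and $g_p=f^{j-1}_p$. The repulsion acting on $p$ is
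\begin{equation}\label{eq:psi}
\psi_p(t)=\frac1{6md}\sum_r S\big(d(g_p(t)-g_r(t))\big)\,B\Big(\frac{x(p)-x(r)}d\Big).
\end{equation}
The sum is over all wires and has finitely many nonzero terms. If the value falls outside $[-\frac1{6d},\frac1{6d}]$, we replace it by the nearer endpoint. Now set
\begin{equation}\label{eq:step}
f^j_p(t)=\xi^j_{x(p)}+\frac1{2T}\int_{t-T}^{t+T}\big(g_p(\tau)+\psi_p(\tau)\big)\,d\tau,
\end{equation}
where $\xi^j_1,\dots,\xi^j_n$ are new independent variables, uniform in $[0,\frac1{24md}]$.

By induction, $f^j_{(x,l)}=f^j_{(x,0)}+l$ and $f^j_p(t+1)=f^j_p(t)+x(p)$. The average of $\psi_p$ in \eref{eq:step} is Lipschitz with constant $1/(6dT)=d/(24m)$. Averaging fixes linear functions and does not increase Lipschitz constants, so
\begin{equation}\label{eq:lip}
f^j_p(t)-x(p)t\quad\mbox{is Lipschitz with constant }d_j/(12m).
\end{equation}
It follows that
\begin{equation}\label{eq:move}
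|f^j_p-f^{j-1}_p|\le\frac1{24md_j}+\frac1{6d_j}+\frac{T_jd_{j-1}}{12m}\le\frac1{2d_j},\qquad\mbox{hence}\qquad|f^K_p-f^j_p|\le\frac1{d_{j+1}}.
\end{equation}

The randomness is needed only to keep the wires evenly spread. For $1\le j\le K$, let $E_j$ be the event that the following two statements hold at every time $t$.
\begin{itemize}
\item[(U)] For every slope $x$ and every $v\in\R$, at most $m$ wires $r$ satisfy $|x(r)-x|\le2d_j$ and $|f^{j-1}_r(t)-v|\le1/d_j$.
\item[(L)] For every set of $d_j$ consecutive slopes and every interval of length $m/d_j$, some wire $r$ has its slope in the set and $f^{j-1}_r(t)$ in the interval.
\end{itemize}

\begin{lemma}\label{lem:even}
With probability at least $1-n^{-2}$, all of $E_1,\dots,E_K$ hold.
\end{lemma}

The proof is given at the end. From now on we assume these events. By (U), the truncation in \eref{eq:psi} never takes effect. The next lemma is the heart of the construction: two wires still cross only once, and they do so quickly at every scale.

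\begin{lemma}\label{lem:cross}
Let $x(p)<x(q)$ and $0\le j\le K$. Then $f^j_q-f^j_p$ has exactly one zero, where it passes from negative to positive. If $j\ge1$, there is also a time $\tau$ such that this function is at most $-\frac1{24md_j}$ for $t\le\tau-T_j$ and at least $\frac1{24md_j}$ for $t\ge\tau+T_j$.
\end{lemma}

\Proof The case $j=0$ is clear. Let $j\ge1$, and use the notation $d,T,g$ from above. If $x(q)-x(p)>d/(2m)$, then by \eref{eq:lip} the function $f^j_q-f^j_p$ increases at rate at least $d/(3m)$. Since $Td/(3m)>1/d$, we may take $\tau$ to be its zero.

Suppose that $x(q)-x(p)\le d/(2m)$, and let $\tau$ be the zero of $g_q-g_p$ given by induction. Fix $t>\tau$ and put $u=d(g_q(t)-g_p(t))>0$. Denote the two factors in \eref{eq:psi} by $S_{pr}$ and $B_{pr}$. Then
\[
6md\,(\psi_q-\psi_p)(t)=\sum_r(S_{qr}-S_{pr})B_{qr}+\sum_rS_{pr}(B_{qr}-B_{pr}).
\]
By (U), the first sum has at most $2m$ nonzero terms. Each is at least $-u$, because $z\mapsto S(z)+z$ is nondecreasing. The term $r=q$ equals $-S(-u)\ge1-u$. Again by (U), the second sum has at most $m$ nonzero terms, each of absolute value at most $1/(2m)$. Therefore
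\[
(g_q+\psi_q)(t)-(g_p+\psi_p)(t)\ge\frac ud+\frac{\frac12-(2m+1)u}{6md}\ge\frac1{12md}.
\]
Consequently the function
\[
h=(g_q+\psi_q+\xi^j_{x(q)})-(g_p+\psi_p+\xi^j_{x(p)})
\]
is at least $\frac1{24md}$ for $t>\tau$. Exchanging $p$ and $q$ in the computation shows that it is at most $-\frac1{24md}$ for $t<\tau$. Now $f^j_q-f^j_p$ is the average of $h$ over $[t-T,t+T]$, so it obeys the same bounds for $|t-\tau|\ge T$. For almost every $t$ with $|t-\tau|<T$, its derivative is $(h(t+T)-h(t-T))/(2T)>0$. The lemma follows. \hfill$\Box$

\medskip
Write $f_p=f^K_p$, and let $t_{pq}$ be the time at which two wires of different slopes cross. The events $E_j$ do not involve the variables $\xi^K_x$. These are independent and have continuous distributions, so almost surely no three wires pass through one point. Fix such an outcome. For $1\le j\le K$ the final wires have the following properties.
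\begin{itemize}
\item[(a)] If $x(p)\ne x(q)$ and $|f_q(t)-f_p(t)|<\frac1{48md_j}$, then $|t-t_{pq}|\le2T_j$.
\item[(b)] Between any two times $t$ and $t'$, the increment of $f_q-f_p$ differs from $(x(q)-x(p))(t'-t)$ by at most $d_j|t'-t|+1/d_j$.
\item[(c)] At any time, every interval of length $(m+2)/d_j$ contains a wire whose slope lies in any prescribed set of $d_j$ consecutive slopes.
\item[(d)] Let $A_1,A_2\ge1$. At any time, $O(A_1A_2m)$ wires have slope in a given interval of length $A_1d_j$ and height in a given interval of length $A_2/d_j$.
\end{itemize}
For (a), use Lemma~\ref{lem:cross}, \eref{eq:move} and $2/d_{j+1}\le1/(48md_j)$. They show that $t$ and $t_{pq}$ both lie in $[\tau-T_j,\tau+T_j]$. Property (b) follows from \eref{eq:lip} and \eref{eq:move}. Properties (c) and (d) follow from (L), (U) and \eref{eq:move}.

\begin{lemma}\label{lem:small}
Let $p,q,r$ be wires with slopes $x<y<z$, where $\Delta=z-x\ge m^9$. Suppose that no fourth wire lies everywhere between their minimum and their maximum. Then, when any two of them cross, the third is within $O(m^{17}/\Delta)$ of the crossing point.
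\end{lemma}

\Proof We use only (a)--(c) and the fact that wires cross once. These are preserved by the substitution $f(t)\mapsto f(-t)$, which reverses the slopes, and by $f(t)\mapsto-f(-t)$, which keeps them. So we may assume that $z-y\ge\Delta/2$ and that, at the time $t_0=t_{pr}$,
\[
H=f_q(t_0)-f_p(t_0)>0.
\]
Then $t_1=t_{qr}>t_0$. Choose $j$ with $d_j\le\Delta/64<d_{j+1}$ and put $d=d_j$. Note that $1\le j\le K$ and $z-y\ge32d$. Applied to $q$ and $r$, property (b) gives
\begin{equation}\label{eq:time}
t_1-t_0\le\frac{H+1/d}{z-y-d}\le\frac{H+1/d}{31d}.
\end{equation}

We claim that $H\le4m/d$. Otherwise, by (c), there is a wire $w$ with
\[
y<x(w)\le y+d,\qquad f_p(t_0)<f_w(t_0)<f_p(t_0)+H/2.
\]
By (b) and \eref{eq:time},
\[
f_w(t_1)-f_q(t_1)\le-\frac H2+2d(t_1-t_0)+\frac1d<0.
\]
So $w$ is above the crossing point of $p$ and $r$, and below the crossing point of $q$ and $r$. Since $x<y<x(w)<z$ and wires cross only once, $w$ is above $r$ for $t\le t_0$ and above $p$ for $t\ge t_0$. Likewise it is below $q$ for $t\le t_1$ and below $r$ for $t\ge t_1$. This contradicts the hypothesis and proves the claim.

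Hence $H\le256m\Lambda/\Delta=O(m^4/\Delta)$, and the first inequality in \eref{eq:time} gives $t_1-t_0=O(m^4/\Delta^2)$. Next choose $i$ with
\[
d_i\le\frac\Delta{2^{14}m^2\Lambda}<d_{i+1}.
\]
Here $i\ge1$ because $\Delta\ge m^9$. We have $H<1/(48md_i)$, so (a) gives
\[
|t_{pq}-t_0|\le2T_i=O(m^{17}/\Delta^2).
\]
All three crossings thus occur within time $O(m^{17}/\Delta^2)$ of $t_0$. At time $t_0$ the three wires are within $H$ of each other. By (b), with the index $j$, they stay within $O(m^{17}/\Delta)$ of each other during this period. \hfill$\Box$

\medskip
We can now finish the proof of the theorem. Let $\mathcal A$ consist of the wires with $f_p(0)\in[0,1)$. It has exactly one wire of each slope, so it is a simple arrangement of $n$ pseudolines. A wire lying between the minimum and the maximum of three members of $\mathcal A$ is itself in $\mathcal A$, as one sees at $t=0$. Hence an empty triangle of $\mathcal A$ is empty in the whole family of wires.

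Fix $p,q\in\mathcal A$. Suppose that $\{p,q,r\}$ is an empty triangle, and let $\Delta$ be the difference between its largest and smallest slope. At most $2m^9$ wires $r\in\mathcal A$ have $\Delta<m^9$. For any other $r$ there is $1\le j\le K$ with $d_j\le\Delta<d_{j+1}$. The slope of $r$ is then within $\Lambda d_j$ of $x(p)$. By Lemma~\ref{lem:small}, at time $t_{pq}$ the height of $r$ is within $O(m^{17}/d_j)$ of the crossing point of $p$ and $q$. By (d), there are $O(\Lambda m^{18})=O(m^{21})$ such wires for each $j$. Since $K\le m$, the pair $\{p,q\}$ has degree $O(m^{22})$. \hfill$\Box$

\medskip
It remains to verify that the wires are evenly spread.

\smallskip
\noindent{\bf Proof of Lemma \ref{lem:even}.} Let $E_0$ be the sure event. We show by induction on $j$ that $\P(E_{j-1}\setminus E_j)\le n^{-3}$. This implies the lemma, and during step $j$ it allows us to assume $\P(E_{j-1})\ge1-n^{-2}$. Put $d=d_j$ and $d'=d_{j-1}$.

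Fix a time $t$, a set $V$ of at most $4d+1$ consecutive slopes, and an interval $I$ with $|I|\le m/d<1$. Let $Z$ count the wires $p$ with $x(p)\in V$ and $f^{j-1}_p(t)\in I$. Let $\mathcal F$ be generated by the variables $\xi^i_x$ with $i<j-1$; then $E_{j-1}\in\mathcal F$. Given $\mathcal F$, the count $Z$ is a sum of independent indicators, one for each $x\in V$. Call their conditional means $\pi_x$.

Adding the same constant modulo one to all $\xi^0_x$ preserves their joint law and translates the whole family of wires. So each $f^{j-1}_p(t)$ is uniform modulo one, and $\E\pi_x=|I|$. Furthermore, by \eref{eq:psi}, $\pi_x$ depends only on the variables $\xi^i_y$ with $|y-x|\le d_1+\dots+d_{j-1}<2d'$.

Cut $V$ into consecutive blocks of $d'$ slopes, the last one possibly shorter, and let $Y_b$ be the sum of the $\pi_x$ over the $b$th block. The variables $Y_b$ with $b$ in a fixed residue class modulo $5$ are mutually independent.

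We claim that $Y_b\le1$ on $E_{j-1}$. For $j=1$ the blocks are single slopes and this is clear. For $j\ge2$, the variable $\xi^{j-1}_x$ has density $24md'$, so
\[
\pi_x\le24md'|I|\le24m^2/\Lambda=1/m.
\]
By \eref{eq:move}, $\pi_x$ can be positive only if some wire of slope $x$ is, at stage $j-2$ and time $t$, within $1/d'$ of the midpoint of $I$. By (U) for $E_{j-1}$, this happens for at most $m$ slopes in a block. The claim follows.

Put $Y'_b=\min(Y_b,1)$. Since $Y_b\le d'\le n$, we have $\E Y_b-1/n\le\E Y'_b\le\E Y_b$. For $0\le Y\le1$ and real $\lambda$, convexity gives
\begin{equation}\label{eq:mgf}
\E e^{\lambda Y}\le\exp\big((e^\lambda-1)\E Y\big).
\end{equation}

First take $|I|=4/d$. Then $\sum_b\E Y'_b\le17$ and $\E(2^Z\mid\mathcal F)\le\exp(\sum_bY_b)$. H\"older's inequality over the five residue classes, together with \eref{eq:mgf} for $\lambda=5$, gives
\[
\P(\{Z>m\}\cap E_{j-1})\le2^{-m}\,\E\exp\Big(\sum_bY'_b\Big)=O(2^{-m}).
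\]

Next take $|V|=d$ and $|I|=(m-2)/d$. There are $\Lambda\le n$ blocks, so $\sum_b\E Y'_b\ge m-3$, and one residue class carries at least a fifth of this sum. As $\P(Z=0\mid\mathcal F)\le\exp(-\sum_bY'_b)$, inequality \eref{eq:mgf} with $\lambda=-1$, applied to that class, gives
\[
\P(Z=0)\le e^{-(m-3)/10}.
\]

Both bounds are $O(n^{-10})$. Apply them for all $t\in n^{-3}\Z$, all intervals $I$ of the two lengths with endpoints in $d^{-1}\Z$, and all the sets $V$ occurring in (U) and (L). By periodicity there are only $O(n^5)$ distinct cases. So, outside an event of probability at most $n^{-3}$, on $E_{j-1}$ none of the exceptional outcomes occurs.

Finally, by \eref{eq:lip} a wire moves by at most $2n^{-2}\le1/(2d)$ between consecutive grid times. An interval of length $2/d$, enlarged by $1/(2d)$ at both ends, lies in a grid interval of length $4/d$. An interval of length $m/d$, shrunk by $1/(2d)$ at both ends, contains a grid interval of length $(m-2)/d$. Thus (U) and (L) hold at all times. \hfill$\Box$

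\end{document}
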